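\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\uAut}{\mathbf{Aut}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\End}{End}
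\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Spec}{Spec}

\title{\'Etale Forms of Orders over Regular Semilocal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $R$ be a regular semilocal domain, $F$ its field of fractions, and $A$ an $R$-order in a central simple $F$-algebra. Write $\gen(A)$ for the set of isomorphism classes of $R$-orders that become isomorphic to $A$ both over $F$ and over some faithfully flat \'etale $R$-algebra. This is the kernel of
\[
\HH^1_\et(R,\uAut_R(A))\to \HH^1_\et(F,\uAut_R(A)).
\]
How large can it be? Bayer-Fluckiger, First and Huruguen \cite[Theorem~2.1]{BFH} proved that it is a singleton when $R$ has dimension one and $A$ is hereditary.

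\medskip

We treat rings of arbitrary dimension. Suppose that $A$ is \emph{tame}, that is, reflexive and hereditary in codimension one. We will show in Theorem~\ref{TH:bound} that
\[
|\gen(A)|\leq \prod_{\operatorname{ht}\fp=1} o_\fp^{\,b_\fp-1}.
\]
Here $o_\fp$ is the order of the outer automorphism group of $A$ over the strict henselization of $R_\fp$, which is $1$ if $A_\fp$ is Azumaya, and $b_\fp$ is the total number of geometric branches of $\Spec R/\fp$ at its closed points. In dimension one all the exponents vanish, and we recover the theorem of \cite{BFH}. The bound is also $1$ if $R$ is local, of any dimension, and the components of the ramification divisor are geometrically unibranch, for instance normal. Nothing is assumed about the characteristic or about how the components meet. Moreover, tameness can be weakened to a condition which some non-hereditary orders satisfy already in dimension one. For semilocal $R$, we also prove that $\gen(A)$ is a singleton if $A$ is tame and projective, its ramification divisor is regular, and $A\otimes F$ has no wild ramification; see Theorem~\ref{TH:regular}.

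One might hope that $\gen(A)$ is a singleton for every tame order. This is false, even for maximal quaternion orders over a two-dimensional local ring. In Section~\ref{sec:optimal} we show that the bound is optimal (Theorem~\ref{TH:sharp}), and we give a necessary and sufficient condition on a divisor for the theorem of \cite{BFH} to extend to the tame orders ramified along it, without wild ramification (Theorem~\ref{TH:criterion}). For local $R$, wild ramification may be allowed, and the condition is exactly that every component be geometrically unibranch.

\medskip

The problem is a non-reductive relative of the Grothendieck--Serre conjecture, which is known over semilocal Dedekind rings \cite{Guo} and over unramified regular local rings; see \cite{FP}, \cite{Liu}. For Azumaya algebras it goes back to Auslander and Goldman \cite{AG}. Bayer-Fluckiger and First \cite{BF} asked about Bruhat--Tits group schemes over semilocal Dedekind rings. Since \cite{BFH}, Zidani \cite{Z1}, \cite{Z2} has treated, among others, simply connected groups (for perfect residue fields) and quasi-split adjoint groups, still in dimension one. The closest result in higher dimension that we know of is \cite[Theorem~3.1]{BFH}, which concerns torsors under the group of \emph{inner} automorphisms of $A$. Conjugacy of maximal orders in dimension two was studied by Ramras \cite{Ra} and Artin \cite{Ar}.

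We account for outer automorphisms by taking reduced norms of local normalizers. This idea is borrowed from the theory of spinor genera and type numbers over global fields, which originates with Eichler; see \cite{AC}, \cite{Ba}.

\section{Tame Orders}\label{sec:tame}

Throughout the paper, $R$ is a regular semilocal domain with fraction field $F$; in particular, $R$ is factorial. Tensor products are over $R$ unless indicated otherwise, and $M_{R'}=M\otimes R'$. The letter $\fp$ always denotes a height one prime of $R$. We write $R_\fp^\sh$ for the strict henselization of $R_\fp$, $F_\fp^\sh$ for its fraction field, and $v_\fp$ for its normalized valuation.

For $\fm\in\Max R$, let $S_\fm$ be the strict henselization of $R_\fm$. It is a regular local ring with fraction field $K_\fm=S_\fm\otimes F$. Put $S=\prod_\fm S_\fm$. By a limit argument, two $R$-orders become isomorphic over some faithfully flat \'etale $R$-algebra if and only if they become isomorphic over $S$.

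A \emph{branch} of $\fp$ is a prime $\fq$ of $S$ lying over $\fp$. It is a branch \emph{at $\fm$} if it comes from the factor $S_\fm$. The branches of the various $\fp$ are precisely the height one primes of $S$. A strict henselization of $S_\fq$ is also one of $R_\fp$, so there is an $R$-homomorphism $\iota_\fq:S\to R_\fp^\sh$ through which $v_\fp$ induces the valuation $v_\fq$. Let $b_\fp$ be the number of branches of $\fp$. Thus $b_\fp=1$ if and only if $R/\fp$ is a geometrically unibranch local ring.

We use freely that a reflexive lattice over a regular domain is the intersection of its localizations at height one primes, and that finitely many of these localizations may be changed at will.

\medskip

Let $A$ be an $R$-order in a central simple $F$-algebra $E$ of degree $n$. We say that $A$ is \emph{ramified} at $\fp$ if $A_\fp$ is not Azumaya, and that $A$ is \emph{tame} if it is reflexive and every $A_\fp$ is hereditary. Maximal orders are tame. For a flat $R$-algebra $R'$, let $\calN(A_{R'})$ be the normalizer of $A_{R'}$ in $E_{R'}^\times$. The image of
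\begin{equation}\label{EQ:norm}
v_\fp\circ\Nrd:\calN(A\otimes R_\fp^\sh)\to\Z
\end{equation}
contains $n\Z$. We write it as $d_\fp\Z$ with $d_\fp>0$, and put $o_\fp=n/d_\fp$.

Call $A$ \emph{self-normalizing} if it is reflexive and, for every $\fp$, the kernel of \eqref{EQ:norm} is $(A\otimes R_\fp^\sh)^\times$. By the Skolem--Noether theorem, the outer automorphism group of $A\otimes R_\fp^\sh$ is then cyclic of order $o_\fp$. Note that $o_\fp=1$ unless $A$ is ramified at $\fp$.

Our main result is:

\begin{thm}\label{TH:bound}
Let $A$ be a tame, or more generally self-normalizing, $R$-order in a central simple $F$-algebra. Then $\gen(A)$ is finite, and
\[
|\gen(A)|\leq\prod_\fp o_\fp^{\,b_\fp-1}.
\]
\end{thm}

\begin{cor}\label{CR:injective}
Let $A$ be as in the theorem. Suppose that $\dim R=1$, or that $R$ is local and $R/\fp$ is geometrically unibranch whenever $A$ is ramified at $\fp$. Then $\HH^1_\et(R,\uAut_R(A))\to\HH^1_\et(F,\uAut_R(A))$ is injective.
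\end{cor}

\begin{proof}
The source classifies the orders $A'$ with $A'_S\cong A_S$, and the fiber through $A'$ is $\gen(A')$. Such an $A'$ satisfies the same hypothesis as $A$ and has the same numbers $o_\fp$. Since $b_\fp=1$ whenever $o_\fp>1$, the theorem gives $|\gen(A')|=1$.
\end{proof}

To prove the theorem, we attach to each member of $\gen(A)$ a divisor on $\Spec S$. We show that two orders are isomorphic if their divisors differ by one coming from $R$, and then count the possible divisors.

\subsection{Preliminary Results}

\begin{lem}\label{LM:tame}
Tame orders are self-normalizing.
\end{lem}

\begin{proof}
Let $\calO$ be the completion of $R_\fp^\sh$, with uniformizer $\pi$. The order $A_\calO$ is hereditary \cite[Lemma~2.3]{BFH}. By \cite[\S39]{Re}, the $A_\calO$-lattices in a simple $E_\calO$-module form a strictly decreasing chain $(L_i)_{i\in\Z}$, there is $e\geq1$ with $\pi L_i=L_{i+e}$, and $A_\calO=\{x: xL_i\subseteq L_i\text{ for all }i\}$.

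An element $x\in\calN(A\otimes R_\fp^\sh)$ permutes the chain and preserves inclusions, so $xL_i=L_{i+k}$ for some fixed $k$. Then $\pi^{-k}x^e\in A_\calO^\times$, whence
\begin{equation}\label{EQ:shift}
e\cdot v_\fp(\Nrd x)=kn.
\end{equation}
If $\Nrd x$ is a unit, then $k=0$ and $x^{\pm1}\in A_\calO$. By faithful flatness, $x^{\pm1}\in A\otimes R_\fp^\sh$.
\end{proof}

For $g\in E_S^\times$, let $\nu(g)=(v_\fq(\Nrd g))_\fq\in\bigoplus_\fq\Z$, where $\fq$ ranges over all branches. The map $\nu$ is a homomorphism. Let $Z_0\subseteq\bigoplus_\fq\Z$ consist of the vectors that are constant on the branches of each $\fp$.

\begin{lem}\label{LM:descent}
Let $A,A'\subseteq E$ be orders, with $A$ self-normalizing. If $A'_S=gA_Sg^{-1}$ for some $g\in E_S^\times$ with $\nu(g)\in Z_0$, then $A\cong A'$.
\end{lem}

\begin{proof}
As $R$ is factorial, $\Nrd g=fu$ with $f\in F^\times$ and $u\in S^\times$. Choose essentially \'etale local $R_\fm$-algebras $R'_\fm$, dominated by $S_\fm$, such that $g^{\pm1}$ and $u^{\pm1}$ are defined over $R'=\prod_\fm R'_\fm$. The maps $R\to R'\to S$ are faithfully flat, so $A'_{R'}=gA_{R'}g^{-1}$.

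The ring $R''=R'\otimes R'$ is a localization of an \'etale $R$-algebra, hence regular. Let $g_1,g_2$ be the two images of $g$ in $E_{R''}$. Then $h=g_1^{-1}g_2$ normalizes $A_{R''}$, and $\Nrd h$ is a unit because $f$ cancels. If $\fr$ is a height one prime of $R''$, then the strict henselization of $R''_\fr$ is $R$-isomorphic to some $R_\fp^\sh$. The hypothesis on $A$ and faithful flatness give $h^{\pm1}\in A\otimes R''_\fr$. Since $A_{R''}$ is reflexive, $h\in A_{R''}^\times$.

Thus $g_1A_{R''}=g_2A_{R''}$. By faithfully flat descent, there is a finitely generated right $A$-submodule $M\subseteq E$ with $M_{R'}=gA_{R'}$. For each $\fm$, the $A$-modules $M/\fm M$ and $A/\fm A$ become isomorphic over a field extension of $R/\fm$, so they are isomorphic by the Noether--Deuring theorem. The Chinese Remainder Theorem and Nakayama's Lemma now give $x\in M$ with $M=xA$. As $MF=E$, the element $x$ is invertible, and $x\in gA_{R'}^\times$. Therefore $xAx^{-1}$ and $A'$ coincide over $R'$, and hence over $R$.
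\end{proof}

\subsection{Proof of Theorem~\ref{TH:bound}}

We prove a slightly finer statement. For a branch $\fq$ of $\fp$, write $d_\fq=d_\fp$. Applying the maps $\iota_\fq$, and using that $S_\fm$ is factorial, we get
\begin{equation}\label{EQ:sandwich}
\bigoplus_{\fq\text{ at }\fm}n\Z\ \subseteq\ \nu(\calN(A_{S_\fm}))\ \subseteq\ \bigoplus_{\fq\text{ at }\fm}d_\fq\Z .
\end{equation}
Call $\fm$ \emph{ordinary} for $A$ if the second inclusion is an equality. This is the case if $A$ is unramified at all $\fp\subseteq\fm$. By Lemma~\ref{LM:tame}, the theorem follows from:

\begin{prp}\label{PR:refined}
Let $A$ be self-normalizing, and let $b'_\fp$ be the number of branches of $\fp$ at maximal ideals that are not ordinary for $A$. Then
\[
|\gen(A)|\leq\prod_\fp o_\fp^{\,\max(b'_\fp-1,\,0)}.
\]
\end{prp}

\begin{proof}
Put $Z_1=\bigoplus_\fq d_\fq\Z$ and $P=\nu(\calN(A_S))\subseteq Z_1$. Each class in $\gen(A)$ is represented by an order $A'\subseteq E$, and by the Skolem--Noether theorem $A'_S=g'A_Sg'^{-1}$ for some $g'\in E_S^\times$. If $\fq,\fq'$ are branches of the same $\fp$, possibly at different maximal ideals, then both $\iota_\fq(g')$ and $\iota_{\fq'}(g')$ conjugate $A\otimes R_\fp^\sh$ to $A'\otimes R_\fp^\sh$. Hence $v_\fq(\Nrd g')\equiv v_{\fq'}(\Nrd g')\bmod d_\fp$. This means that $\nu(g')\in Z_0+Z_1$.

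Let $(A'',g'')$ be another such pair, with $\nu(g'')\equiv\nu(g')\bmod Z_0+P$. Multiplying $g''$ on the right by an element of $\calN(A_S)$, we may assume that $\nu(g''g'^{-1})\in Z_0$. The order $A'$ is self-normalizing because $A'_S\cong A_S$, so Lemma~\ref{LM:descent} gives $A'\cong A''$.

Consequently, $|\gen(A)|$ is at most the order of $(Z_0+Z_1)/(Z_0+P)$. By \eqref{EQ:sandwich}, this group is a quotient of
\[
\bigoplus_\fp\ (d_\fp\Z/n\Z)^{b'_\fp}\big/\text{diagonal},
\]
whose order is the asserted bound.
\end{proof}

\section{Regular Ramification Divisors}\label{sec:regular}

When $R$ is not local, even a regular divisor can have $b_\fp>1$. We now show that this does no harm for projective orders, provided that $E$ has no \emph{wild ramification}. By this we mean that $E$ splits over every $F_\fp^\sh$. The condition holds at $\fp$ if $A$ is unramified there, or if the residue field of $R_\fp$ is perfect or has characteristic prime to $n$.

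\begin{thm}\label{TH:regular}
Let $A$ be a tame $R$-order in a central simple $F$-algebra without wild ramification. Suppose that $A$ is projective over $R$ and ramified only at prime divisors of an element $t\neq0$ for which $R/tR$ is regular. Then $|\gen(A)|=1$.
\end{thm}

This follows from Proposition~\ref{PR:refined}, since all maximal ideals are ordinary by the next result.

\begin{prp}\label{PR:purity}
Let $A$ be tame and let $\fp\subseteq\fm\in\Max R$. Suppose that $A_\fm$ is free, $R_\fm/\fp R_\fm$ is regular, $E$ splits over $F_\fp^\sh$, and $A$ is unramified at all other height one primes in $\fm$. Then $\fm$ is ordinary for $A$.
\end{prp}

\begin{proof}
In this proof, write $S=S_\fm$, $K=K_\fm$, $B=A_S$ and $\fp=tR$. As $S/tS$ is regular, $tS$ is the only branch of $\fp$ at $\fm$. We view $\calO=R_\fp^\sh$ as an $S$-algebra through it.

Let $B^\sharp=\{x\in E_K:\Trd(xB)\subseteq S\}$. This is a $B$-bimodule containing $B$, and it is free over $S$. Put $J=tB^\sharp$. At height one primes other than $tS$, the order $B$ is Azumaya, so $J$ and $B$ agree there. By \cite[Theorem~2.6]{BFH}, $B\otimes_S\calO$ is isomorphic to the ring of matrices in $\Mat_n(\calO)$ that are block lower triangular modulo $t$, for some block sizes. Computing the dual entry by entry gives
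\begin{equation}\label{EQ:radical}
J\otimes_S\calO=\Jac(B\otimes_S\calO).
\end{equation}
Hence $tB\subseteq J\subseteq B$. The $S/tS$-algebra $\bar B=B/J$ has projective dimension one over $S$. By the Auslander--Buchsbaum formula, it is free over the regular ring $S/tS$.

The form $\Trd(xy)$ induces an $S/tS$-bilinear form on $\bar B$, which is unimodular. Indeed, any linear map $\bar B\to S/tS$ lifts to a map $B\to S$, given by $y\mapsto\Trd(zy)$ with $z\in B^\sharp$ and $\Trd(zJ)\subseteq tS$. The last condition says that $z\in B^{\sharp\sharp}=B$.

Let $\bar k$ be an algebraic closure of the residue field of $S$. The $n$-th power of the reduced characteristic polynomial of the generic element of $B$ is the characteristic polynomial of left multiplication by that element. By normality, the former also has coefficients in a polynomial ring over $S$. Specializing, we see that $\Trd$ vanishes on nilpotent elements of $B\otimes_S\bar k$. The radical of $\bar B\otimes_S\bar k$ is the image of that of $B\otimes_S\bar k$, so it lies in the kernel of the form and is therefore zero. Thus $\bar B$ is separable over $S/tS$; see \cite[Chapter~II, \S7]{DI}. Being free over a strictly henselian ring, it is isomorphic to $\prod_i\Mat_{n_i}(S/tS)$, and \eqref{EQ:radical} shows that $\sum_in_i=n$.

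The ring $B$ is semiperfect, so by lifting idempotents it contains $n$ nonzero orthogonal idempotents. We may therefore identify $E_K$ with $\Mat_n(K)$ so that $B$ contains the matrix units $e_{ii}$. Then $B=\bigoplus_{i,j}I_{ij}e_{ij}$, where the $I_{ij}$ are reflexive, hence principal, fractional ideals. After a diagonal conjugation, $I_{i1}=S$ for all $i$, so that $B\subseteq\Mat_n(S)$. Equality holds at every height one prime other than $tS$, since $B$ is maximal there. Hence $I_{ij}=t^{m_{ij}}S$ for some integers $m_{ij}$.

Finally, choose $x\in\calN(B\otimes_S\calO)$ with $v_\fp(\det x)=d_\fp$. In a semiperfect ring, complete sets of primitive orthogonal idempotents are conjugate up to order. Multiplying $x$ by a unit of $B\otimes_S\calO$, we may thus assume that $x$ is a monomial matrix, and then that its nonzero entries are powers of $t$. Whether such a matrix normalizes the order depends only on the $m_{ij}$, so $x\in\calN(B)$. As $\det x=\pm t^{d_\fp}$, and $d_\fq=n$ for all other branches $\fq$ at $\fm$, we are done.
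\end{proof}

\section{Optimality}\label{sec:optimal}

In this section, $D$ is a finite set of height one primes of $R$. We choose generators $t_\fp$ of its members and put $t=\prod_{\fp\in D}t_\fp$. A maximal ideal $\fm$ is \emph{critical} for $D$ if $t\in\fm$ and $R_\fm/tR_\fm$ is neither a field nor a discrete valuation ring.

\begin{thm}\label{TH:criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] $|\gen(A)|=1$ for every tame order $A$, unramified outside $D$, in a central simple $F$-algebra without wild ramification.
\item[(b)] The same holds for all such orders in matrix algebras over $F$.
\item[(c)] Each $\fp\in D$ has at most one branch in total at the maximal ideals critical for $D$.
\end{enumerate}
If $R$ is local, then {\rm(c)} says that $R/\fp$ is geometrically unibranch for all $\fp\in D$, and wild ramification may be allowed in {\rm(a)}.
\end{thm}

\begin{thm}\label{TH:sharp}
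Suppose that $R/\fm$ is separably closed for all $\fm\in\Max R$, and that $R$ is local or has no maximal ideal of height two. Given integers $e_\fp\geq2$ for $\fp\in D$, there is a tame order $A$ in a matrix algebra over $F$, unramified outside $D$, such that $o_\fp=e_\fp$ for $\fp\in D$ and
\[
|\gen(A)|=\prod_{\fp\in D}e_\fp^{\,b_\fp-1}.
\]
\end{thm}

The orders we need will be endomorphism rings of parabolic lattices. There are two constructions: one distinguishes two closed points on a divisor, and the other distinguishes branches at a point.

\subsection{Parabolic Lattices}

The following is a version of the parabolic sheaves of \cite{MY}; see \cite{KL} for their relation to orders. Fix integers $e_\fp\geq2$ for $\fp\in D$. Let $R'$ be $R$, a localization of $R$, or some $S_\fm$. Let $D'$ be the set of primes of $R'$ lying over members of $D$, and put $e_\fq=e_\fp$ if $\fq$ lies over $\fp$. For $R'=S_\fm$, we write $D_\fm$ for $D'$.

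A \emph{parabolic lattice} $L$ over $R'$ consists of a reflexive lattice $L(0)$ in a finite-dimensional vector space over the fraction field and, for each $\fq\in D'$, a decreasing sequence of $R'_\fq$-lattices $(L_{\fq,i})_{i\in\Z}$ with
\[
L_{\fq,0}=L(0)_\fq,\qquad L_{\fq,i+e_\fq}=\fq L_{\fq,i}.
\]
For $a\in\Z^{D'}$, let $L(a)$ be the reflexive lattice equal to $L_{\fq,a_\fq}$ at $\fq\in D'$ and to $L(0)$ at the other height one primes. The \emph{shift} $L[a]$ is defined by $L[a](b)=L(a+b)$. Up to isomorphism, it depends only on the classes $a_\fq\bmod e_\fq$. An integer will stand for a constant vector, and a prime $\fq\in D'$ for the corresponding basis vector. A vector $k\in\Z^D$ is also viewed in $\Z^{D_\fm}$ by $k_\fq=k_\fp$.

Morphisms $L\to L'$ are linear maps sending each $L(a)$ into $L'(a)$. Kernels, direct sums and base change are formed termwise. The Krull--Schmidt theorem holds over $S_\fm$, since this ring is henselian. The ring $\End(L)$ is a tame order in a matrix algebra, unramified outside $D'$; at $\fq\in D'$ it is the stabilizer of the chain $(L_{\fq,i})_i$. It is unchanged by shifting, and it commutes with base change to $S_\fm$, as one checks in codimension one.

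Call $L$ \emph{balanced} if it is nonzero and, for every $\fq$, the length of $L_{\fq,i}/L_{\fq,i+1}$ is independent of $i$.

\begin{lem}\label{LM:parabolic}
Let $L,L'$ be balanced parabolic lattices over $R$.
\begin{enumerate}
\item[(i)] The order $\End(L)$ has $o_\fp=e_\fp$ for all $\fp\in D$.
\item[(ii)] If $L'_{S_\fm}$ is isomorphic to a shift of $L_{S_\fm}$ for every $\fm$, then $\End(L')$ belongs to $\gen(\End(L))$.
\item[(iii)] If $\End(L)\cong\End(L')$, then $L'\cong L[k]$ for some $k\in\Z^D$.
\end{enumerate}
\end{lem}

\begin{proof}
A balanced chain is shifted by one step by a suitable linear automorphism, so (i) follows from \eqref{EQ:shift}. Part (ii) is clear. For (iii), the Skolem--Noether theorem lets us assume that $L$ and $L'$ lie in the same space and have the same endomorphism ring $A$. For $\fp\notin D$, the lattices $L(0)_\fp$ and $L'(0)_\fp$ are then proportional, and equal for almost all $\fp$. After rescaling by $F^\times$, they are equal for all $\fp\notin D$. For $\fp\in D$, both chains list the $A_\fp$-stable lattices in strictly decreasing order, so they differ by a shift.
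\end{proof}

\subsection{Two Critical Points}

\begin{prp}\label{PR:two-points}
Suppose that some $\fp\in D$ lies in two distinct critical maximal ideals $\fm,\fn$. Then there is a tame order $A$ in a matrix algebra, unramified outside $D$, with $|\gen(A)|>1$.
\end{prp}

\begin{proof}
Take all the periods equal to $3$. For a parabolic lattice $L$, put $\operatorname{gr}_iL=L(i)/L(i+1)$. This module is killed by $t$ and depends only on $i\bmod3$. Let $U_0,U_1,U_2$ be the rank one parabolic lattices with $U_i(0)=R$ and $\operatorname{gr}_iU_i=R/tR$, the other two graded pieces being zero. The shift $[1]$ permutes them cyclically, up to isomorphism.

Choose $r$ such that $\fm$ and $\fn$ are generated by $r$ elements, and let $N$ be the kernel of a surjection $R^r\to\fm/tR$. It is reflexive, because the associated primes of $\fm/tR$ have height one. The chain $R^r\supseteq N\supseteq tR^r\supseteq tR^r$ defines a parabolic lattice $Q^\fm$ with $\operatorname{gr}_0Q^\fm=\fm/tR$ and $\operatorname{gr}_2Q^\fm=0$. At every prime other than $\fm$, the module $\fm/tR$ agrees with $R/tR$, so $Q^\fm$ is isomorphic to $U_0\oplus U_1^{r-1}$ there. Hence
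\[
P^\fm=Q^\fm\oplus U_0^{r-1}\oplus U_1\oplus U_2^r
\]
is isomorphic to $(U_0\oplus U_1\oplus U_2)^r$ at every prime other than $\fm$. It is balanced, since $\operatorname{ht}\fm\geq2$. Define $P^\fn$ in the same way, and put
\[
L=P^\fm\oplus P^\fn,\qquad L'=P^\fm[1]\oplus P^\fn.
\]
Then $L'$ is isomorphic to $L[1]$ at $\fm$ and to $L$ at all other maximal ideals. So $\End(L')\in\gen(\End(L))$.

We claim that $L_{S_\fm}[a]\cong L_{S_\fm}$ implies $a\equiv0\bmod3$. Over $S_\fm$, the lattice $L$ is the sum of $Q^\fm$, which has rank $r$, and of copies of the $U_i$, among them $2r$ copies of $U_2$. By the Krull--Schmidt theorem, $U_2[a]$ must be isomorphic to some $U_i$. Thus $a$ is congruent to a constant $j$. Now consider the set of $i\in\Z/3$ for which $\operatorname{gr}_iL_{S_\fm}$ is not free over $S_\fm/tS_\fm$. It is stable under translation by $j$ and does not contain $2$. It contains $0$, because the maximal ideal of a noetherian local ring is free only if the ring is a field or a discrete valuation ring. Hence $j\equiv0$, proving the claim. The same holds at $\fn$.

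If $L'\cong L[k]$ with $k\in\Z^D$, then we get $k_\fp\equiv1$ at $\fm$ and $k_\fp\equiv0$ at $\fn$, which is absurd. By Lemma~\ref{LM:parabolic}(iii), $\End(L')\not\cong\End(L)$.
\end{proof}

\subsection{Separating Branches}

Shifting along a single branch makes sense only over $S_\fm$, so we need lattices whose shifts descend to $R$. We first pass to a finite cover, a device familiar from Gabber's work on Brauer groups \cite{Ga}, to find a lattice isomorphic to all its shifts. We then break its symmetry with second syzygies of finite length modules, in the spirit of Horrocks \cite{Ho}. We write $\ell$ for length over the commutative base ring.

\begin{lem}\label{LM:lengths}
Let $\Lambda$ be a module-finite algebra over a noetherian local ring with maximal ideal $\fm$, and let $Y,Y'$ be finitely generated left $\Lambda$-modules. If $\ell(W\otimes_\Lambda Y)=\ell(W\otimes_\Lambda Y')$ for all right $\Lambda$-modules $W$ of finite length, then $Y\cong Y'$.
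\end{lem}

\begin{proof}
By Matlis duality, $\Hom_\Lambda(Y/\fm^jY,V)$ and $\Hom_\Lambda(Y'/\fm^jY',V)$ have equal length for all finitely generated $\Lambda/\fm^j\Lambda$-modules $V$. A theorem of Auslander and Bongartz \cite{Bo} says that these lengths determine a finitely generated module over an Artin algebra. Thus $Y/\fm^jY\cong Y'/\fm^jY'$ for all $j$, and by Guralnick's theorem \cite{Gur} this implies $Y\cong Y'$.
\end{proof}

\begin{lem}\label{LM:cover}
There is a balanced parabolic lattice $X$ over $R$ such that, for every $\fm$, there are commuting linear automorphisms $\tau_\fq$ $(\fq\in D_\fm)$ of $X(0)\otimes K_\fm$ with the following property: for all $a\in\Z^{D_\fm}$, the map $\tau^a=\prod_\fq\tau_\fq^{a_\fq}$ is an isomorphism $X_{S_\fm}\to X_{S_\fm}[a]$.
\end{lem}

\begin{proof}
For a nonzero element $s$ of $R$ or $S_\fm$ and $e\geq2$, let $f_{s,e}(z)$ be $z^e-s$ if $e\neq0$ in $F$, and $z^e-s^2z-s$ otherwise. This polynomial is separable. If $\tau$ is a root, then $\tau^e$ is $s$ times a unit of the ring generated by $\tau$. (In the second case, a maximal ideal containing $1+s\tau$ would contain $\tau$, and hence $1$.)

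Choose a generator $t_\fq\in S_\fm$ of each $\fq\in D_\fm$. As $K_\fm/F$ is separable algebraic, there is a finite Galois extension $F'/F$ such that $F'$ contains a root $\tau_\fp$ of $f_{t_\fp,e_\fp}$ for each $\fp\in D$, and $F'\otimes_FK_\fm$ contains a root $\tau_\fq$ of $f_{t_\fq,e_\fq}$ for each $\fm$ and $\fq\in D_\fm$. Let $T$ be the integral closure of $R$ in $F'$, a reflexive $R$-lattice. Then $X(0)=T$ and $X_{\fp,i}=\tau_\fp^iT_\fp$ define a balanced parabolic lattice.

The ring $T\otimes S_\fm$ is normal, so it contains the $\tau_\fq$. The $e_\fp$-th power of $\tau_\fp^{-1}\prod_{\fq\mid\fp}\tau_\fq$ is a unit of this ring, so the element itself is a unit. Also, $\tau_\fq$ becomes a unit at every height one prime of $S_\fm$ other than $\fq$. Multiplication by $\tau_\fq$ therefore shifts the chain at $\fq$ by one step and changes nothing at the other height one primes.
\end{proof}

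Let $C_\fm=\bigoplus_{\fq\in D_\fm}\Z/e_\fq$. If $R_\fm^\hen$ is the henselization of $R_\fm$, then $\Gamma_\fm=\Gal(S_\fm/R_\fm^\hen)$ acts on $C_\fm$ by permuting the branches.

\begin{prp}\label{PR:branches}
For each $\fm\in\Max R$, let $\rho_\fm:C_\fm\to G_\fm$ be a surjective homomorphism that is constant on $\Gamma_\fm$-orbits, with $G_\fm=0$ if $\operatorname{ht}\fm\leq1$. There are balanced parabolic lattices $M^c$ over $R$, indexed by $c\in\prod_\fm G_\fm$, such that the following hold for all $\fm$ and $a\in C_\fm$.
\begin{enumerate}
\item[(i)] If $\rho_\fm(a)=c_\fm$, then $M^c_{S_\fm}\cong M^0_{S_\fm}[a]$.
\item[(ii)] If $M^0_{S_\fm}[a]\cong M^0_{S_\fm}$ and $\operatorname{ht}\fm\geq3$, then $\rho_\fm(a)=0$.
\item[(iii)] If $M^0_{S_\fm}[a]\cong M^0_{S_\fm}$ and $\operatorname{ht}\fm=2$, then $\chi(\rho_\fm(a))=1$ for every character $\chi:G_\fm\to\C^\times$ such that $\chi(\rho_\fm(\fq))\neq1$ for at least two $\fq\in D_\fm$.
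\end{enumerate}
\end{prp}

\begin{proof}
Let $X$ be as in Lemma~\ref{LM:cover} and put $\Lambda=\End(X)$. When $\fm$ is fixed, we drop it from $S_\fm$, $R^\hen_\fm$, $G_\fm$, $\rho_\fm$, and write $\Lambda^\hen=\Lambda\otimes R^\hen$.

\smallskip

\emph{Step 1: finite length modules.} Fix $\fm$ with $G\neq0$. For $a\in\Z^{D_\fm}$, consider the $\Lambda_S$-bimodule
\[
I_a=\Hom(X_S,X_S[a])=\tau^a\Lambda_S=\Lambda_S\tau^a.
\]
Up to isomorphism it depends only on the class of $a$ in $C_\fm$, and
\[
I_a\otimes_{\Lambda_S}I_b\cong I_{a+b},\qquad I_a\otimes_{\Lambda_S}X_S(0)\cong X_S(a).
\]
For $\sigma\in\Gamma_\fm$ we have $\sigma(I_a)=I_{\sigma a}$. Represent the elements of $C_\fm$ by the vectors with $0\leq a_\fq<e_\fq$. By Galois descent, for each $\gamma\in G$ there is a $\Lambda^\hen$-bimodule $P_\gamma$ with
\[
P_\gamma\otimes_{R^\hen}S=\bigoplus_{a\in C_\fm,\ \rho(a)=\gamma}I_a.
\]

Let $Y=X(0)_{R^\hen}$ if $\operatorname{ht}\fm=2$, and $Y=X(0)_{R^\hen}\oplus \HH^2_\fm(X(0)_{R^\hen})$ if $\operatorname{ht}\fm\geq3$. The local cohomology module here has finite length. Indeed, with $d=\operatorname{ht}\fm$, it is dual to $\operatorname{Ext}^{d-2}(X(0)_{R^\hen},R^\hen)$, and a reflexive module has projective dimension at most $d-3$ at non-maximal primes.

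Put $Y_\gamma=P_\gamma\otimes_{\Lambda^\hen}Y$. Over $S$ and modulo torsion, $Y_\gamma$ becomes $\bigoplus_{\rho(a)=\gamma}X_S(a)$. Every $\Lambda_S$-linear map between the $X_S(a)$ is a scalar, so these modules are indecomposable and pairwise non-isomorphic for $a\in C_\fm$. By the Krull--Schmidt theorem, direct sums of the $Y_\gamma$ with different multiplicities are not isomorphic.

For a right $\Lambda^\hen$-module $W$ of finite length, define an additive map on the group ring of $G$ by
\[
\lambda_W:\Z[G]\to\Z,\qquad [\gamma]\mapsto\ell(W\otimes_{\Lambda^\hen}Y_\gamma).
\]
Given $0\neq z\in\Z[G]$, apply Lemma~\ref{LM:lengths} to the sums of the $Y_\gamma$ defined by the positive and negative parts of $z$. This gives $W$ with $\lambda_W(z)\neq0$. Since $\lambda_W$ is additive in $W$, a direct sum with suitable multiplicities works for finitely many $z$ at once. We fix $W$ such that $\lambda=\lambda_W$ does not vanish on any nonzero element of the form
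\begin{equation}\label{EQ:test}
[\gamma]-1\qquad\text{or}\qquad([\gamma]-1)([\gamma']-1)([\gamma'']-1).
\end{equation}
Put $W_\fm^\gamma=W\otimes_{\Lambda^\hen}P_\gamma$. As $R/\fm^j=R^\hen/\fm^jR^\hen$ for all $j$, this is also a finite length $\Lambda$-module supported at $\fm$. By construction,
\begin{equation}\label{EQ:twist}
(W_\fm^{\rho(a)})_S\cong(W_\fm^0)_S\otimes_{\Lambda_S}I_a .
\end{equation}
If $G_\fm=0$, we put $W_\fm^0=0$, and \eqref{EQ:twist} still holds.

\smallskip

\emph{Step 2: the lattices.} Let $W^c=\bigoplus_\fm W_\fm^{c_\fm}$. Choose integers $r>s$, independent of $c$, and presentations
\[
\Lambda^r\xrightarrow{\ \varphi_c\ }\Lambda^s\to W^c\to0.
\]
The matrix $\varphi_c$ defines a morphism $X^r\to X^s$; let $M^c$ be its kernel. At height one primes $W^c$ vanishes, so $\varphi_c$ is split surjective and $X^r\cong M^c\oplus X^s$ there. Hence $M^c$ is balanced.

Fix $\fm$, and suppose $\rho(a)=c_\fm$. By \eqref{EQ:twist}, the matrices $\varphi_c$ and $\tau^{-a}\varphi_0\tau^a$ present isomorphic $\Lambda_S$-modules. Over the semiperfect ring $\Lambda_S$, two surjections from a finite free module onto the same module differ by an automorphism of the source, by projective covers and cancellation. Applying this twice, we see that the two matrices differ by invertible matrices on both sides. So they have isomorphic kernels on $X_S^r$. The map $\tau^a$ identifies the kernel of $\tau^{-a}\varphi_0\tau^a$ with that of $\varphi_0$ on $X_S[a]^r$, which is $M^0_S[a]$. This proves (i).

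\smallskip

\emph{Step 3: numerical invariants.} Fix $\fm$ with $G\neq0$, and write $M=M_S^0$ and $V=W_S^0$. For all $b\in\Z^{D_\fm}$ there is an exact sequence
\begin{equation}\label{EQ:four}
0\to M(b)\to X_S(b)^r\to X_S(b)^s\to V\otimes_{\Lambda_S}X_S(b)\to0 .
\end{equation}

Suppose $\operatorname{ht}\fm\geq3$, and put $H_b=\HH^2_\fm(X_S(b))\cong I_b\otimes_{\Lambda_S}H_0$. The middle terms of \eqref{EQ:four} have depth at least two and the last has finite length. Taking local cohomology, we get an exact sequence
\[
0\to V\otimes_{\Lambda_S}X_S(b)\to\HH^2_\fm(M(b))\to H_b^r\to H_b^s\to V\otimes_{\Lambda_S}H_b\to0 .
\]
By \eqref{EQ:twist}, the lengths of the two outer terms add up to $\lambda([\rho(b)])$. Therefore
\[
\ell(\HH^2_\fm(M(b)))=\lambda([\rho(b)])+(r-s)\,\ell(H_0).
\]
If $M[a]\cong M$, then $M(a)\cong M(0)$, so $\lambda([\rho(a)]-1)=0$. The choice \eqref{EQ:test} gives $\rho(a)=0$, proving (ii).

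Suppose $\operatorname{ht}\fm=2$, and let $\fq\neq\fq'$ be in $D_\fm$. For a parabolic lattice $L$ over $S$, the complex
\[
0\to L(\fq+\fq')\to L(\fq)\oplus L(\fq')\to L(0)\to0,
\]
with maps $x\mapsto(x,x)$ and $(x,y)\mapsto x-y$, is exact except at $L(0)$. The homology there is killed by $\fq$ and $\fq'$, so it has finite length $\mu(L)$. The sequences \eqref{EQ:four} form an exact sequence of complexes. Taking Euler characteristics, and using $X_S[a]\cong X_S$, we find
\[
\mu(M[a])=(r-s)\,\mu(X_S)+\lambda\bigl([\rho(a)]\,([\rho(\fq)]-1)([\rho(\fq')]-1)\bigr).
\]
If $M[a]\cong M$, then the choice \eqref{EQ:test} forces
\[
([\rho(a)]-1)([\rho(\fq)]-1)([\rho(\fq')]-1)=0\quad\text{in }\Z[G].
\]
Applying $\chi$ proves (iii).
\end{proof}

\subsection{Proofs of Theorems~\ref{TH:criterion} and~\ref{TH:sharp}}

\begin{proof}[Proof of Theorem~\ref{TH:criterion}]
Clearly (a) implies (b). Assume (c), let $A$ be as in (a), and let $\fm$ be non-critical. If $t\notin\fm$, then $\fm$ is ordinary. Otherwise $R_\fm/tR_\fm$ is regular and $\dim R_\fm\leq2$. The reflexive module $A_\fm$ is then free, so $\fm$ is ordinary by Proposition~\ref{PR:purity}. Now Proposition~\ref{PR:refined} gives (a).

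Assume that (c) fails for $\fp$. If $\fp$ lies in two critical maximal ideals, then (b) fails by Proposition~\ref{PR:two-points}. Otherwise $\fp$ has $b\geq2$ branches at a single $\fm$, whose height is at least two. Apply Proposition~\ref{PR:branches} to the set $\{\fp\}$ with $e_\fp=b$. Take for $\rho_\fm$ the sum of the coordinates $(\Z/b)^b\to\Z/b$, and take the zero group at all other maximal ideals. Then $\End(M^1)\in\gen(\End(M^0))$. If these orders were isomorphic, we would have $M^1\cong M^0[k]$ with $k\in\Z$. Choosing $a$ with $\rho_\fm(a)=1$, we would get $M^0_{S_\fm}[a-k]\cong M^0_{S_\fm}$, although $\rho_\fm(a-k)=1-bk=1$. This contradicts (ii), or (iii) applied to a faithful character. So (b) fails.

Finally, let $R$ be local. If its maximal ideal is not critical, then $R/\fp$ is regular for all $\fp\in D$. So in all cases (c) says that $b_\fp=1$ for $\fp\in D$, and Theorem~\ref{TH:bound} gives the last assertion.
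\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:sharp}]
The groups $\Gamma_\fm$ are trivial, so in Proposition~\ref{PR:branches} we may take $G_\fm=C_\fm$ and $\rho_\fm=\mathrm{id}$ whenever $\operatorname{ht}\fm\geq2$. The image $\Delta$ of $\Z^D$ in $\prod_\fm G_\fm$ has index $\prod_{\fp\in D}e_\fp^{\,b_\fp-1}$; note that $b_\fp=1$ if $\fp$ is maximal. Put $A=\End(M^0)$. By Lemma~\ref{LM:parabolic}, $o_\fp=e_\fp$ and all the $\End(M^c)$ lie in $\gen(A)$.

If $\End(M^c)\cong\End(M^{c'})$, then $M^{c'}\cong M^c[k]$ for some $k\in\Z^D$. Thus $a=c'-c-k$ satisfies $M^0_{S_\fm}[a_\fm]\cong M^0_{S_\fm}$ whenever $\operatorname{ht}\fm\geq2$. If no maximal ideal has height two, then $a=0$ by (ii). If $R$ is local of dimension two, apply (iii) to the characters $x\mapsto\exp(2\pi i(x_\fq-x_{\fq'})/e_\fp)$, where $\fq\neq\fq'$ are branches of $\fp$. This gives $a_\fq=a_{\fq'}$, so $a\in\Delta$. In both cases $c'-c\in\Delta$. Hence $|\gen(A)|$ is at least the index of $\Delta$, and Theorem~\ref{TH:bound} gives equality.
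\end{proof}

\subsection{Counterexamples}

We end the section with explicit examples. The first shows that maximality cannot replace the condition on branches.

\begin{example}
Let $R=\C[x,y]_{(x,y)}$, $u=1+x$ and $t=y^2-ux^2$, so that $\fp=tR$ has two branches. For $w\in R^\times$, let $A_w$ be the quaternion order with generators $i,j$ and relations $i^2=w$, $j^2=t$, $ij=-ji$. Take $w=1+y$. The residue field of $R_\fp$ is $\C(z)$ with $z=y/x$, and there $u=z^2$, while $w=z^3-z+1$ is not a square. So at $\fp$, both $A_w$ and $A_{uw}$ are local rings with radical generated by $j$. Being free, and Azumaya away from $t$, they are maximal orders.

They become isomorphic over $R[\sqrt u]$, and also over $F$, since $t$ is a norm from $F(\sqrt u)$. An isomorphism over $R$ would identify their reductions modulo the prime radical of the ideal $(t)$, namely $(R/\fp)[\sqrt w]$ and $(R/\fp)[\sqrt{uw}]$. Then $u$ would be a square in $R/\fp$, which is false because $z\notin R/\fp$. By Theorem~\ref{TH:bound}, $|\gen(A_w)|=2$.
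\end{example}

Next, wild ramification must be excluded in Theorem~\ref{TH:regular}, and in Theorem~\ref{TH:criterion} when $R$ is not local.

\begin{example}\label{EX:wild}
Let $R$ be the semilocalization of $\mathbb F_2[s,t]$ at $\fm=(s,t)$ and $\fn=(s+1,t)$. Put $\fp=tR$ and $c=ts(s+1)$. Let $A$ be the quaternion order with $i^2=s$, $j^2=c$ and $ij+ji=t$. It is free, and Azumaya away from $t$. The two-sided ideal $J=tA+jA$ has basis $t,ti,j,ij$. We have $J_\fp=jA_\fp=A_\fp j$, and $A_\fp/J_\fp=\mathbb F_2(\sqrt s)$ is a field, so $A$ is maximal. The formula
\[
\Nrd(\alpha+\beta i+\gamma j+\delta ij)=\alpha^2+t\alpha\delta+sc\delta^2+s\beta^2+t\beta\gamma+c\gamma^2
\]
shows that $\Nrd(J)\subseteq t(\fm\cap\fn)$.

It follows that $v_\fp(\Nrd h)$ is even for all $h\in\calN(A_\fm)$. Otherwise, after scaling by $F^\times$, we could assume that $v_\fp(\Nrd h)=1$ and that $h$ is a unit at all other height one primes in $\fm$. Lemma~\ref{LM:tame} would give $h\in jA_\fp^\times$, hence $h\in J_\fm$, while $\Nrd h\in tR_\fm^\times$, a contradiction. The same holds at $\fn$.

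Let $A'$ be the reflexive order equal to $jAj^{-1}$ at $sR$ and to $A$ at all other height one primes. Then $A'_\fm=jA_\fm j^{-1}$ and $A'_\fn=A_\fn$, so $A'\in\gen(A)$. If $A'=gAg^{-1}$, then $j^{-1}g\in\calN(A_\fm)$ and $g\in\calN(A_\fn)$. This is impossible, as $v_\fp(\Nrd j)=1$.
\end{example}

Finally, the self-normalizing condition is weaker than tameness, and it cannot be omitted.

\begin{example}\label{EX:eichler}
Let $R$ be a discrete valuation ring with uniformizer $\pi$, and let $A=\smat{R}{\pi^mR}{R}{R}$ with $m\geq1$. This order is hereditary only for $m=1$. The argument with monomial matrices in Proposition~\ref{PR:purity} shows that $\calN(A\otimes R^\sh)$ is generated by scalars, units and $\smat{0}{\pi^m}{1}{0}$. So $A$ is self-normalizing exactly when $m$ is odd, and then $|\gen(A)|=1$.

Suppose that $m$ is even and the residue field has a separable quadratic extension. Lift it to an \'etale $R$-algebra $R'\subseteq\End_R(R')=\Mat_2(R)$. The order $R'+\pi^{m/2}\Mat_2(R)$ becomes isomorphic to $A$ over $R^\sh$. It is a local ring and $A$ is not, so $|\gen(A)|>1$.
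\end{example}

\section{Discussion}

The results above isolate two reasons for the theorem of \cite{BFH}. The first is algebraic: outer automorphisms of a hereditary order are detected by the valuation of the reduced norm. The second is geometric: in dimension one, a prime divisor has a single branch. The first survives in all dimensions for tame orders, and Theorems~\ref{TH:bound} and~\ref{TH:sharp} measure the cost of losing the second. The proof of Theorem~\ref{TH:bound} needs neither the patching nor the comparison of block invariants used in \cite{BFH}.

Theorem~\ref{TH:criterion} also shows that projectivity is needed in Theorem~\ref{TH:regular}: a regular prime divisor through two closed points of height at least three violates condition~(c).

Two matters are left open. We have not computed $\gen(A)$ for each individual tame order, which would require knowing which classes of the group $(Z_0+Z_1)/(Z_0+P)$ in Proposition~\ref{PR:refined} come from orders. Also, if $R$ is not local and $D$ passes through non-critical maximal ideals of height two, we have no exact criterion that allows wild ramification. Example~\ref{EX:wild} shows that it would have to differ from the one in Theorem~\ref{TH:criterion}.

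\begin{thebibliography}{99}

\bibitem{AC} L.~Arenas-Carmona, \emph{Spinor class field for generalized Eichler orders}, arXiv:1309.5423.

\bibitem{Ar} M.~Artin, \emph{Local structure of maximal orders on surfaces}, Lecture Notes in Math. 917, Springer, 1982, 146--181.

\bibitem{AG} M.~Auslander and O.~Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. 97 (1960), 367--409.

\bibitem{Ba} A.~Babei, \emph{Type numbers of locally tiled orders in central simple algebras}, arXiv:2010.12145.

\bibitem{BF} E.~Bayer-Fluckiger and U.~A. First, \emph{Rationally isomorphic hermitian forms and torsors of some non-reductive groups}, Adv. Math. 312 (2017), 150--184.

\bibitem{BFH} E.~Bayer-Fluckiger, U.~A. First and M.~Huruguen, \emph{Orders that are \'etale-locally isomorphic}, Algebra i Analiz 31 (2019), no.~4, 1--15. Numbering as in arXiv:1804.09527.

\bibitem{Bo} K.~Bongartz, \emph{A generalization of a theorem of M.~Auslander}, Bull. London Math. Soc. 21 (1989), 255--256.

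\bibitem{DI} F.~DeMeyer and E.~Ingraham, \emph{Separable algebras over commutative rings}, Lecture Notes in Math. 181, Springer, 1971.

\bibitem{FP} R.~Fedorov and I.~Panin, \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES 122 (2015), 169--193.

\bibitem{Ga} O.~Gabber, \emph{Some theorems on Azumaya algebras}, Lecture Notes in Math. 844, Springer, 1981, 129--209.

\bibitem{Guo} N.~Guo, \emph{The Grothendieck--Serre conjecture over semilocal Dedekind rings}, Transform. Groups 27 (2022); arXiv:1902.02315.

\bibitem{Gur} R.~M. Guralnick, \emph{Lifting homomorphisms of modules}, Illinois J. Math. 29 (1985), 153--156.

\bibitem{Ho} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.

\bibitem{KL} R.~S. Kulkarni and M.~Lieblich, \emph{Blt Azumaya algebras and moduli of maximal orders}, arXiv:1103.3713.

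\bibitem{Liu} F.~Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem{MY} M.~Maruyama and K.~Yokogawa, \emph{Moduli of parabolic stable sheaves}, Math. Ann. 293 (1992), 77--99.

\bibitem{Ra} M.~Ramras, \emph{Maximal orders over regular local rings of dimension two}, Trans. Amer. Math. Soc. 142 (1969), 457--479.

\bibitem{Re} I.~Reiner, \emph{Maximal orders}, Oxford University Press, 2003.

\bibitem{Z1} A.~Zidani, \emph{Arithm\'etique des sch\'emas en groupes de Bruhat--Tits sur un anneau de Dedekind semi-local}, arXiv:2501.13300.

\bibitem{Z2} A.~Zidani, \emph{Arithm\'etique des sous-groupes de Bruhat--Tits sur un anneau de valuation discr\`ete hens\'elien}, arXiv:2509.17929.

\end{thebibliography}

\end{document}
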